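\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}

\begin{document}

\title{Artin--Schreier curves covered by the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we describe all separable morphisms, Galois or not, from the Hermitian curve $y^Q+y=x^{Q+1}$ to an Artin--Schreier curve $A(v)=F(w)$ of genus at least $\max(Q/2+r,\,r\sqrt{Q})$, where $r=\deg A<Q$. When $F$ is a monomial, we show that every such morphism is Galois.

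As an application, we prove that the maximal curves of Abd\'on, Bezerra and Quoos are not covered by the corresponding Hermitian curve when $q\geq3$. This includes the curve $v^9-v=w^7$ of Garcia and Stichtenoth.
\end{abstract}

\section{Introduction}

Let $Q$ be a power of a prime $p$. A curve of genus $g$ over $\F_{Q^2}$ is called maximal if it has $Q^2+1+2gQ$ rational points. The basic example is the Hermitian curve
\[
H_Q\colon\quad y^Q+y=x^{Q+1}.
\]
By an observation of Serre \cite[Proposition 6]{La}, a curve covered by $H_Q$ over $\F_{Q^2}$ is again maximal, and most of the known maximal curves arise in this way. Given a maximal curve, one therefore asks whether $H_Q$ covers it. For Galois coverings, this can be studied through the subgroups of ${\rm PGU}_3(Q)$. For arbitrary coverings, the usual method is to bound the degree from below by counting points and from above by the Hurwitz formula. Giulietti and Korchm\'aros \cite{GK} found the first maximal curves not covered by $H_Q$ in this way. However, the method gives no conclusion when the two bounds are compatible.

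This happens for the first maximal curve that was shown not to be a Galois quotient of $H_Q$, namely the curve $v^9-v=w^7$ over $\F_{27^2}$ of Garcia and Stichtenoth \cite{GS}. For this curve, the two bounds allow every degree from $10$ to $15$. It belongs to the family
\[
X_{q,n}\colon\quad v^{q^2}-v=w^{(q^n+1)/(q+1)}\qquad(\text{$q$ a power of $p$, $n\geq3$ odd}),
\]
whose members are maximal over $\F_{q^{2n}}$ by Abd\'on--Bezerra--Quoos \cite{ABQ}. They also show that $X_{2,n}$ is covered by $H_{2^n}$. Whether $X_{q,n}$ is covered by $H_{q^n}$ for $q\geq3$ is stated as an open problem by Duursma and Mak \cite[Introduction]{DM}. Galois coverings are excluded for $n=3$ in \cite{GS} and \cite{GMZ}. This does not decide the problem, because there are curves that are covered by $H_Q$ without being Galois quotients of it (see \cite{BBTZ}).

Our first result settles the problem.

\begin{thm}[Theorem \ref{ABQ}]\label{introABQ}
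Let $q\geq3$ be a prime power and let $n\geq3$ be odd. Then there is no non-constant morphism $H_{q^n}\to X_{q,n}$, even over an algebraically closed field.
\end{thm}

We deduce it from a description of the morphisms from $H_Q$ to Artin--Schreier curves of large genus. Work over an algebraically closed field $k$ of characteristic $p$. Let $A$ be a separable additive polynomial of degree $r>1$, and let $F$ be a polynomial of degree $m\geq2$ prime to $p$. The curve $C\colon A(v)=F(w)$ has genus $g=(r-1)(m-1)/2$.

\begin{thm}[see Theorem \ref{main} for a weaker hypothesis]\label{intromain}
Suppose that $r<Q$ and $g\geq\max(Q/2+r,\,r\sqrt{Q})$. Then, up to an automorphism of $H_Q$, every separable morphism $H_Q\to C$ is given by
\[
w=h(x),\qquad v=L(y)+\rho(x),
\]
where $h,\rho$ are polynomials and $L$ is an additive polynomial such that
\[
A(L(y))=b(y^Q+y),\qquad F(h(x))-A(\rho(x))=bx^{Q+1}
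\]
for some $b\in k^\times$.
\end{thm}

The first identity does not involve $F$, and it is this identity that fails for $X_{q,n}$. The constant $1/2$ in the hypothesis cannot be lowered (Remark \ref{sharp}). When $F$ is a monomial, the second identity can be solved completely, with the following outcome.

\begin{cor}[Corollary \ref{Gal}]
In the situation of Theorem \ref{intromain}, suppose that $F(w)=w^m$. Then every separable morphism $H_Q\to C$ is Galois.
\end{cor}

The generalized Giulietti--Korchm\'aros curves of Garcia--G\"uneri--Stichtenoth \cite{GGS} map onto $X_{q,n}$. Hence Theorem \ref{introABQ} implies that they are not covered by $H_{q^n}$ for $q\geq3$. For these curves, the case $n=3$ is in \cite{GK} and Galois coverings are treated in \cite{DM} and \cite{GMZ}. Arbitrary coverings are studied in a recent preprint of Ma and Wang \cite{MW}, and we claim no priority for this consequence. Non-coverage of those curves does not formally imply Theorem \ref{introABQ}, since $X_{q,n}$ is a proper quotient of them.

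The idea of the proof is as follows. Let $f\colon H_Q\to C$ be separable and put $h=w\circ f$. The Hurwitz formula shows that $h$ has small degree. By the theory of pencils of small degree on smooth plane curves (see Greco--Raciti \cite{GR}), $h$ is then the restriction of a rational function $\Phi$ on $\PP^2$ of degree less than $r$. Every pole of $h$ has order at least $r$, so the denominator of $\Phi$ is a product of tangent lines. The differential $dh$ vanishes to very high order at each pole, which forces a polar of $\Phi$ to vanish identically. If there were two poles, $\Phi$ would be a $p$-th power. Thus $h$ is a polynomial in $x$ and $y$, and a comparison of degrees in $y$ finishes the proof.

The paper is organized as follows. Section \ref{secpre} contains the facts on Hermitian and Artin--Schreier curves that we need. In Section \ref{secpole}, we determine the poles of $h$. In Section \ref{secmain}, we prove the results stated above. Appendix \ref{app} treats functions of small degree on plane curves. The statement there is known, and we include a short proof which is valid in any characteristic.

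\section*{Convention and Notation}

We fix a prime $p$, a power $Q>1$ of $p$, and an algebraically closed field $k$ of characteristic $p$.

\begin{itemize}
\item A curve is a smooth projective connected curve over $k$. A curve given by an affine equation means its smooth projective model.
\item Morphisms between curves are non-constant. We say that $C'$ covers $C$ if there is a morphism $C'\to C$.
\item A form is a homogeneous polynomial in the coordinates of $\PP^2$. For a form, function or differential $W$ on a curve, $\ord_PW$ denotes its order at a point $P$ of the curve.
\item For $u\in k[x,y]$, we write $\deg u$ for the total degree, $\deg_yu$ for the degree in $y$, and $u_x,u_y$ for the partial derivatives.
\item Linear equivalence of divisors is denoted by $\sim$.
\end{itemize}

\tableofcontents

\section{Preliminaries}\label{secpre}

This section fixes coordinates on the Hermitian curve and introduces the numerical condition on Artin--Schreier curves under which we work.

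\subsection{The Hermitian curve}\label{Herm}

Let $H=H_Q\subset\PP^2$ be the smooth curve $Y^QZ+YZ^Q=X^{Q+1}$. Its canonical divisors have degree $(Q+1)(Q-2)$. We put $x=X/Z$, $y=Y/Z$ and $O=(0:1:0)$. On $H$, we have $dy=x^Qdx$.

For $P\in H$, let $P^+$ be the point obtained by raising the coordinates of $P$ to the power $Q^2$. The map $P\mapsto P^+$ is a bijection of $H$. We call $P$ {\it rational} if $P^+=P$. The group ${\rm Aut}(H)$ is transitive on the rational points. Indeed, it contains the exchange of $Y$ and $Z$, and the map $(x,y)\mapsto(x+\alpha,y+\alpha^Qx+\beta)$ for each rational affine point $(\alpha,\beta)$.

\begin{lm}\label{coord}
Let $P\in H$. There exist homogeneous coordinates $(t:\tau:z)$ on $\PP^2$ and $c\in k$ such that $P=(0:0:1)$, $P^+=(-c:0:1)$, and $H$ is given in the chart $z=1$ by
\begin{equation}\label{loc}
\tau^Q+\tau=t^Q(t+c).
\end{equation}
\end{lm}

\begin{proof}
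For $P=O$, take $(t,\tau,z)=(X,Z,Y)$ and $c=0$. For an affine point $P=(\alpha,\beta)$, take
\[
z=Z,\qquad t=X-\alpha Z,\qquad \tau=Y-\beta Z-\alpha^Qt,\qquad c=\alpha-\alpha^{Q^2}.
\]
In the chart $z=1$, the equation of $H$ becomes
\[
\tau^Q+\tau=(t+\alpha)^{Q+1}-\alpha^{Q+1}-\alpha^{Q^2}t^Q-\alpha^Qt=t^Q(t+c).
\]
At $P^+$, we have $t=-c$ and $\tau=\beta^{Q^2}-\beta-\alpha^{Q^2+Q}+\alpha^{Q+1}=0$.
\end{proof}

We say that such coordinates are {\it adapted to $P$}, and we set $z=1$ when we compute near $P$. By (\ref{loc}), $t$ is a uniformizer at $P$ and $d\tau=t^Qdt$ on $H$. The order $j_P:=\ord_P\tau$ is $Q+1$ if $c=0$ and $Q$ otherwise. The tangent line at $P$ is $\tau=0$, and it cuts out the divisor $QP+P^+$. In particular, distinct points have distinct tangent lines. We write $T_P$ for a linear form defining the tangent line at $P$.

\begin{lm}\label{order}
Let $W$ be a non-zero form of degree $\delta<Q$, and let $T_P^\kappa$ be the exact power of $T_P$ dividing $W$. Then
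\[
\kappa j_P\leq\ord_PW\leq\kappa j_P+\delta-\kappa.
\]
In particular, $\ord_PW\leq\delta j_P$.
\end{lm}

\begin{proof}
In adapted coordinates, write $W=\tau^\kappa(W_0(t)+\tau W_1(t,\tau))$ with $W_0\neq0$. Then $\ord_PW_0\leq\delta-\kappa<j_P$, so that $\ord_PW=\kappa j_P+\ord_PW_0$.
\end{proof}

We call $u\in k[x,y]$ {\it reduced} if $\deg_yu<Q$. Each function on $H$ which is regular outside $O$ is represented by a unique reduced polynomial. The monomial $x^iy^j$ has a pole of order $iQ+j(Q+1)$ at $O$, and these numbers are pairwise distinct for $0\leq j<Q$. Hence the pole order of a non-zero reduced polynomial $u$ is the largest pole order of its monomials. In particular, it is at least $Q\deg u$.

\begin{lm}\label{sep}
If $H$ covers a curve $C$, then there is a separable morphism $H\to C$.
\end{lm}

\begin{proof}
The separable closure of $k(C)$ in $k(H)$ is $k(x^{p^i},y^{p^i})$ for some $i\geq0$. This field is $k$-isomorphic to $k(H)$, because the equation of $H$ has coefficients in $\F_p$.
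\end{proof}

The next lemma uses the fact that the class of $QP+P^+$ does not depend on $P$. This equivalence is a standard tool in the theory of maximal curves \cite{FGT}.

\begin{lm}\label{fix}
Let $f\colon H\to C$ be a morphism to a curve of genus at least $2$. Let $\gamma\in{\rm Aut}(C)$ and $P\in H$. If $\gamma$ fixes $f(P)$, then it fixes $f(P^+)$.
\end{lm}

\begin{proof}
Consider the divisor classes $E$ on $C$ with the following property: for each $R\in C$, there is a point $\varphi_E(R)\in C$ with $QR+\varphi_E(R)\in E$. The point $\varphi_E(R)$ is unique because $C$ is not rational. The map $\varphi_E$ has finite fibers, because the Jacobian of $C$ has finitely many points killed by $Q$.

We claim that there is at most one such class. Suppose that $E\neq E'$ are two of them, and put $\varphi=\varphi_E$ and $\varphi'=\varphi_{E'}$. Then $\varphi(R)\neq\varphi'(R)$ for all $R$. Fix $R_0\in C$. We have
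\[
\varphi(R)+\varphi'(R_0)\sim\varphi'(R)+\varphi(R_0).
\]
If $\varphi(R)\neq\varphi(R_0)$, the two divisors are different, so they belong to a pencil of degree $2$. A curve of genus at least $2$ has at most one such pencil, and hence $\varphi(R)$ is determined by $R_0$. Thus $\varphi$ takes at most two values, which is absurd.

The pushforward $E$ of the class of a line section of $H$ has the above property, with $\varphi_E(f(S))=f(S^+)$ for $S\in H$. So does $\gamma_\ast E$. By the claim, $\gamma_\ast E=E$, and therefore $\gamma$ commutes with $\varphi_E$. This proves the lemma.
\end{proof}

\subsection{Artin--Schreier curves}\label{AS}

Let $A\in k[v]$ be an additive polynomial of degree $r>1$ whose linear coefficient $a_0$ is non-zero. Let $F\in k[w]$ have degree $m\geq2$ prime to $p$. Let $C$ be the curve
\[
A(v)=F(w).
\]
We recall the following facts (\cite[Proposition 3.7.10]{St}). The map $w\colon C\to\PP^1$ is Galois of degree $r$, and its group consists of the translations of $v$ by the roots of $A$. It is \'etale over the affine line and totally ramified at one point $R_\infty$. The functions $w$ and $v$ are regular outside $R_\infty$, where they have poles of orders $r$ and $m$. The genus $g$ of $C$ and the divisor of $dw$ are given by
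\begin{equation}\label{genus}
2g=(r-1)(m-1),\qquad {\rm div}(dw)=(2g-2)R_\infty.
\end{equation}
Note that $2g-1+r=m(r-1)$.

\begin{df}\label{large}
Put $s:=\lfloor r(Q-1)/(2g-1)\rfloor$. We say that $C$ is {\rm $Q$-large} if $r<Q$ and the following two inequalities hold:
\begin{align}
2g&\geq Q+2r,\label{La}\\
m(r-1)Q&\geq2r(s-1)(Q+1).\label{Lb}
\end{align}
\end{df}

Since $r$ and $Q$ are powers of $p$, the condition $r<Q$ implies that $pr$ divides $Q$. In particular, $2r\leq Q$.

\begin{lm}\label{suff}
If $r<Q$ and $g\geq\max(Q/2+r,\,r\sqrt{Q})$, then $C$ is $Q$-large.
\end{lm}

\begin{proof}
Only (\ref{Lb}) needs a proof. As $g\geq2$, we have $(2g-1)^2\geq2g^2\geq2r^2Q$, and hence $2g-1\geq2sr$. As $2g-1\geq Q-1$, we also have $s\leq r<Q$. Therefore
\[
m(r-1)Q=(2g-1+r)Q\geq(2s+1)rQ\geq2r(s-1)(Q+1).\qedhere
\]
\end{proof}

\section{The poles of $w\circ f$}\label{secpole}

Throughout this section, $C$ is a $Q$-large Artin--Schreier curve and $f\colon H\to C$ is a separable morphism of degree $d$. We put $h:=w\circ f$. By (\ref{genus}), $dh$ is a non-zero regular differential on $H$. Our goal is the following statement.

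\begin{pr}\label{onepole}
After composing $f$ with an automorphism of $H$, the following hold.
\begin{enumerate}
\item The only pole of $h$ is $O$. Its order is $\ell Q$ for an integer $\ell$ with $1\leq\ell<r$, and $d=\ell Q/r$.
\item The function $h$ is a polynomial in $x,y$ of degree at most $\ell$ which satisfies $h_y=0$.
\end{enumerate}
\end{pr}

\subsection{The orders of the poles}

\begin{lm}\label{orders}
The order of each pole $P$ of $h$ is of the form $\kappa_PQ$ with an integer $\kappa_P\geq1$. Put $\ell:=\sum_P\kappa_P$, the sum being taken over the poles. Then the following hold.
\begin{enumerate}
\item We have $\ell<r$ and $d=\ell Q/r$.
\item At each pole $P$, we have $\ord_P(dh)\geq(2g-1)\kappa_PQ/r$.
\item We have $\ell\leq s$.
\end{enumerate}
\end{lm}

\begin{proof}
By the Hurwitz formula, $d(2g-2)\leq(Q+1)(Q-2)$. On the other hand, (\ref{La}) and $2r\leq Q$ give
\begin{align*}
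(2g-2)(Q+1-r)&\geq(Q+2r-2)(Q+1-r)\\
&=(Q+1)(Q-2)+r(Q+4-2r)>(Q+1)(Q-2).
\end{align*}
Hence $h$ has degree $dr<r(Q+1-r)$. By Proposition \ref{plane}, there are coprime forms $U_0,V_0$ of the same degree $e<r$ such that $h=U_0/V_0$ on $H$.

Let $P$ be a pole of $h$ and let $e_P$ be the ramification index of $f$ at $P$. The order of the pole is $re_P$, so that $\ord_PV_0\geq r>e$. By Lemma \ref{order}, $T_P$ divides $V_0$, and therefore it does not divide $U_0$. Let $\kappa_P\geq1$ be the multiplicity of $T_P$ in $V_0$. The same lemma gives
\[
\kappa_PQ\leq\ord_PV_0\leq\kappa_PQ+e,\qquad0\leq\ord_PU_0\leq e.
\]
Thus $|re_P-\kappa_PQ|\leq e<r$. Since $r$ divides $Q$, we obtain
\begin{equation}\label{eP}
re_P=\kappa_PQ.
\end{equation}
This proves the first assertion.

$1.$ The product $\prod_PT_P^{\kappa_P}$ divides $V_0$, so $\ell\leq e<r$. Summing (\ref{eP}) over the poles gives $rd=\ell Q$.

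$2.$ By (\ref{eP}), $p$ divides $e_P$. Hence the different exponent of $f$ at $P$ is at least $e_P$ (\cite[Theorem 3.5.1]{St}). By (\ref{genus}), we get $\ord_P(dh)\geq(2g-2)e_P+e_P$, as required.

$3.$ The divisor of $dh$ is effective of degree $(Q+1)(Q-2)<Q(Q-1)$. By $2$, we have $(2g-1)\ell Q/r<Q(Q-1)$, which gives $\ell\leq s$.
\end{proof}

Put $V:=\prod_PT_P^{\kappa_P}$. This form vanishes to order at least $\kappa_PQ$ at each pole $P$. Hence $hV$ is a regular section of $\cO_H(\ell)$, and so it is the restriction of a form $U$ of degree $\ell$. We define
\[
\Phi:=U/V\in k(\PP^2).
\]
Its restriction to $H$ is $h$.

\subsection{The number of the poles}

For a point $S=(S_0:S_1:S_2)$ of $\PP^2$, let $\partial_S$ be the derivation $S_0\partial_X+S_1\partial_Y+S_2\partial_Z$ of $k(X,Y,Z)$. Up to a non-zero scalar, it depends only on $S$ and not on the linear coordinates.

\begin{lm}\label{polar}
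For each pole $P$ of $h$, we have $\partial_{P^+}\Phi=0$ in $k(X,Y,Z)$.
\end{lm}

\begin{proof}
Take coordinates adapted to $P$. We may assume that $T_P=\tau$ and that $\partial_{P^+}$ is $\partial:=\partial_z-c\,\partial_t$. Put $\kappa=\kappa_P$, write $V=\tau^\kappa V_1$, and consider
\[
G:=V_1\,\partial U-U\,\partial V_1.
\]
Since $\partial\tau=0$, we have $G=UV_1\,\partial\Phi/\Phi$. Thus it suffices to prove $G=0$. Note that $G$ is a form of degree
\[
\delta:=2\ell-\kappa-1\leq2\ell-2\leq2r-4\leq Q-4.
\]
By Lemma \ref{order}, it is enough to show that $\ord_PG>\delta j_P$.

We compute in the chart $z=1$. As $\Phi$ is homogeneous of degree $0$, Euler's identity gives
\[
\partial\Phi=-(t+c)\,\partial_t\Phi-\tau\,\partial_\tau\Phi.
\]
On $H$, we have $dh/dt=\partial_t\Phi+t^Q\partial_\tau\Phi$. Multiplying by $t+c$ and using (\ref{loc}), we find
\[
(t+c)\frac{dh}{dt}=-\partial\Phi+\tau^Q\partial_\tau\Phi.
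\]
Therefore, as functions on $H$,
\begin{equation}\label{G}
G=-(t+c)\,UV_1\,\frac1h\frac{dh}{dt}+\tau^{Q-1}\bigl(\tau V_1\,\partial_\tau U-\tau U\,\partial_\tau V_1-\kappa UV_1\bigr).
\end{equation}
The second term on the right-hand side has order at least $(Q-1)j_P>\delta j_P$ at $P$.

For the first term, Lemma \ref{orders} and (\ref{Lb}) give
\[
\ord_P\Bigl(\frac1h\frac{dh}{dt}\Bigr)\geq\frac{\kappa Q}{r}(2g-1+r)\geq\frac{m(r-1)Q}{r}\geq2(s-1)(Q+1)\geq\delta(Q+1).
\]
If $c=0$, then the factor $t+c$ vanishes at $P$, so the first term has order greater than $\delta(Q+1)=\delta j_P$. If $c\neq0$, then $j_P=Q$. The order above is positive and at least $\delta(Q+1)$, so it is greater than $\delta j_P$ in this case as well. Hence (\ref{G}) shows that $\ord_PG>\delta j_P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onepole}]
Suppose that $h$ has two distinct poles $P_1,P_2$. Then $P_1^+\neq P_2^+$, and we can choose coordinates $(X_0:X_1:X_2)$ in which these points are $(1:0:0)$ and $(0:1:0)$. By Lemma \ref{polar}, both partial derivatives of $\Phi\in k(X_0/X_2,X_1/X_2)$ vanish. Hence $\Phi$ is a $p$-th power in $k(\PP^2)$, and $h$ is a $p$-th power in $k(H)$. This contradicts $dh\neq0$.

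Thus $h$ has exactly one pole $P$. Let $\gamma\in{\rm Aut}(C)$ be the translation of $v$ by a non-zero root of $A$. Its only fixed point is $R_\infty=f(P)$. By Lemma \ref{fix}, we have $f(P^+)=R_\infty$. So $P^+$ is a pole of $h$, which means that $P$ is rational.

After composing $f$ with an automorphism of $H$, we may therefore assume that $P=O$. The assertion $1$ now follows from Lemma \ref{orders}. We may take $T_O=Z$, so that $\Phi=U/Z^\ell$ is a polynomial in $x,y$ of degree at most $\ell$. Since $\partial_{O^+}=\partial_Y$, Lemma \ref{polar} gives the assertion $2$.
\end{proof}

\section{Morphisms from $H$ to Artin--Schreier curves}\label{secmain}

In this section, we derive the main results from Proposition \ref{onepole}. We keep the notation of the subsection \ref{AS}.

\subsection{The general case}

In view of Lemma \ref{suff}, the following theorem contains Theorem \ref{intromain}.

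\begin{thm}\label{main}
Let $C\colon A(v)=F(w)$ be $Q$-large.
\begin{enumerate}
\item Let $f\colon H\to C$ be a separable morphism. After composing $f$ with an automorphism of $H$, we have
\[
w\circ f=h(x),\qquad v\circ f=L(y)+\rho(x).
\]
Here $h,\rho\in k[x]$ satisfy $\deg h<r$ and $\deg\rho<m$, the polynomial $L$ is additive, and there is $b\in k^\times$ such that
\begin{equation}\label{ident}
A(L(y))=b(y^Q+y),\qquad F(h(x))-A(\rho(x))=bx^{Q+1}
\end{equation}
in $k[y]$ and $k[x]$ respectively. Moreover, $(m-1)\deg h\leq Q$ and $\deg f=(Q/r)\deg h$.
\item The curve $C$ is covered by $H$ if and only if there exist $b\in k^\times$, polynomials $h,\rho$ and an additive polynomial $L$ satisfying (\ref{ident}).
\end{enumerate}
\end{thm}

We normalize $f$ as in Proposition \ref{onepole}, and put $h=w\circ f$ and $u=v\circ f$. These functions are regular outside $O$, and we identify them with their reduced polynomials. For $h$, this is the polynomial of Proposition \ref{onepole}.2, because $\ell<Q$. The main step is to remove the variable $y$ from $h$.

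\begin{lm}\label{noy}
We have $\deg u\leq m-1$, and $h$ is a polynomial of degree $\ell$ in $x$ alone. Moreover, the identity
\begin{equation}\label{diff}
a_0(u_x+x^Qu_y)=F'(h)\,h_x
\end{equation}
holds in $k[x,y]$.
\end{lm}

\begin{proof}
The pole order of $u$ is $dm=\ell mQ/r<mQ$. Hence $\deg u\leq m-1$. The pole order of $h$ is $\ell Q$. Hence $x^\ell$ occurs in $h$ and every other monomial of $h$ has degree less than $\ell$. In particular, $\deg_yh\leq\ell-1$.

Differentiating $A(u)=F(h)$ and using $dy=x^Qdx$ and $h_y=0$, we see that (\ref{diff}) holds as an equality of functions on $H$. Since $dh=h_xdx$, we have $h_x\neq0$. The left-hand side of (\ref{diff}) is reduced. We show that the right-hand side is reduced, too.

Each monomial of $u$ has pole order less than $mQ$. Hence each monomial of $u_x$ and of $u_y$ has pole order less than $(m-1)Q$, and the left-hand side has pole order less than $Q^2+(m-1)Q$. As $F'$ has degree $m-1$ and $h_x$ is reduced, the right-hand side has pole order at least $(m-1)\ell Q+Q\deg h_x$. It follows that
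\[
(m-1)(\ell-1)+\deg h_x<Q.
\]
Since $\deg_yh\leq\ell-1$, the polynomial $F'(h)h_x$ is reduced. Thus (\ref{diff}) holds in $k[x,y]$.

Now compare the degrees in $y$. The degree of the left-hand side is at most $\deg u-1\leq m-2$, and that of the right-hand side is at least $(m-1)\deg_yh$. Therefore $\deg_yh=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$1.$ The group $B=\{\beta\in k\mid\beta^Q+\beta=0\}$ acts on $H$ by $y\mapsto y+\beta$, with field of invariants $k(x)$. By Lemma \ref{noy}, the function $A(u)=F(h)$ is $B$-invariant. Hence, for $\beta\in B$, the difference
\[
\lambda(\beta):=u(x,y+\beta)-u(x,y)
\]
is a root of $A$. In particular, it is constant, and $\lambda\colon B\to k$ is additive. Restriction to $B$ is an injective $k$-linear map from the additive polynomials of degree less than $Q$ to the additive maps $B\to k$. Both spaces have dimension $\log_pQ$. So there is an additive polynomial $L$ of degree less than $Q$ with $L|_B=\lambda$.

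The function $u-L(y)$ is $B$-invariant and regular outside $O$. Hence $u=L(y)+\rho(x)$ for some $\rho\in k[x]$. This expression is reduced, so $\deg\rho\leq m-1$. Let $l_0$ be the linear coefficient of $L$. Then (\ref{diff}) reads
\[
a_0(\rho'+l_0x^Q)=F'(h)h'.
\]
The right-hand side has degree at least $(m-1)\ell>\deg\rho'$. Therefore $l_0\neq0$ and $(m-1)\ell\leq Q$. In particular, $m\ell<2Q$.

The pole order of $u$ gives $(Q+1)\deg L\leq\ell mQ/r$, so $\deg L<2Q/r$. Since $\deg L$ and $Q/r$ are powers of $p$, we get $\deg L\leq Q/r$. Thus $A(L(y))$ has degree at most $Q$. Let $b$ be its coefficient of $y^Q$. On $H$, we have
\[
A(L(y))-b(y^Q+y)=F(h(x))-A(\rho(x))-bx^{Q+1}.
\]
Both sides are reduced, so they are equal in $k[x,y]$. The left-hand side lies in $yk[y]$ and the right-hand side lies in $k[x]$. Hence both vanish, which is (\ref{ident}). Comparing the coefficients of $y$, we find $b=a_0l_0\neq0$. The remaining assertions on degrees are contained in Proposition \ref{onepole}.

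$2.$ The condition is necessary by $1$ and Lemma \ref{sep}. Conversely, (\ref{ident}) implies that $A(L(y)+\rho(x))=F(h(x))$ on $H$. The polynomial $h$ is not constant, because $A(\rho)$ cannot have degree $Q+1$. We thus obtain a morphism $H\to C$.
\end{proof}

\begin{cor}\label{subfield}
Suppose that a $Q$-large curve $v^r-v=F(w)$ is covered by $H$. Then $Q$ is a power of $r$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, we have $L^r-L=b(y^Q+y)$ for a polynomial $L$ and some $b\neq0$. Let $c_i$ be the coefficient of $y^{r^i}$ in $L$. Then $c_0=-b$. If $Q$ is not a power of $r$, then $c_{i+1}=c_i^r$ for all $i\geq0$. Hence all the $c_i$ are non-zero, which is impossible for a polynomial.
\end{proof}

\subsection{The monomial case}

\begin{cor}\label{Gal}
Let $C\colon A(v)=w^m$ be $Q$-large.
\begin{enumerate}
\item Every separable morphism $H\to C$ is Galois.
\item The curve $C$ is covered by $H$ if and only if $m$ divides $Q+1$ and $A(L(y))=b(y^Q+y)$ for some $b\in k^\times$ and some additive polynomial $L$.
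\end{enumerate}
\end{cor}

\begin{proof}
$1.$ Let $f$ be a separable morphism, written as in Theorem \ref{main}.1, and put $\ell=\deg h$. Let $\alpha$ be a root of $h$. Differentiating the second identity of (\ref{ident}), we get
\[
mh^{m-1}h'=b(x-\alpha)^Q+(a_0\rho'+b\alpha^Q).
\]
Since $m-1\leq Q$, the polynomial $a_0\rho'+b\alpha^Q$ is divisible by $(x-\alpha)^{m-1}$. Its degree is at most $m-2$, so it is zero. Therefore $\alpha$ is the only root of $h$, and we can write $h=h_0(x-\alpha)^\ell$. Comparing degrees and leading coefficients, we obtain $\ell m=Q+1$ and $h_0^m=b$.

It follows that $A(\rho)=b(-\alpha x^Q-\alpha^Qx+\alpha^{Q+1})$. Put $\sigma:=\rho(x)-\rho(0)+L(\alpha^Qx)$. The first identity of (\ref{ident}) gives
\[
A(\sigma)=b(\alpha^{Q^2}-\alpha)x^Q.
\]
Note that $\sigma(0)=0$. If $\sigma\neq0$, then the lowest term of $A(\sigma)$ has the same degree as that of $\sigma$, while its highest term has degree $r\deg\sigma$. So $A(\sigma)$ would have at least two terms. Hence $\sigma=0$ and $\alpha^{Q^2}=\alpha$.

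Choose a point $(\alpha,\beta)\in H$ and put $t=x-\alpha$ and $\tau=y-\beta-\alpha^Qt$. As in Lemma \ref{coord}, $H$ is given by $\tau^Q+\tau=t^{Q+1}$. In these coordinates,
\[
w\circ f=h_0t^\ell,\qquad v\circ f=L(\tau)+(\text{a constant}).
\]
By (\ref{ident}), $L$ has $Q/r$ distinct roots $\eta$, and they satisfy $\eta^Q+\eta=0$. Thus $f$ is invariant under the automorphisms $(t,\tau)\mapsto(\zeta t,\tau+\eta)$ with $\zeta^\ell=1$ and $L(\eta)=0$. Their number is $\ell Q/r=\deg f$, so $f$ is Galois.

$2.$ The conditions are necessary by Lemma \ref{sep} and the proof of $1$. If they hold, then $h=b^{1/m}x^{(Q+1)/m}$ and $\rho=0$ satisfy (\ref{ident}).
\end{proof}

\subsection{Application: the curves of Abd\'on, Bezerra and Quoos}

Let $q>1$ be a power of $p$ and let $n\geq3$ be odd. We take $Q=q^n$ and $m=(Q+1)/(q+1)$, and consider the curve $X_{q,n}\colon v^{q^2}-v=w^m$.

\begin{thm}\label{ABQ}
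The curve $X_{q,n}$ is covered by $H_{q^n}$ if and only if $q=2$.
\end{thm}

We first check the numerical condition.

\begin{lm}\label{check}
If $q\geq3$, then $X_{q,n}$ is $Q$-large.
\end{lm}

\begin{proof}
We have $r=q^2<Q$, $m(r-1)=(q-1)(Q+1)$ and $2g=(q-1)(Q-q)$. Since $Q\geq q^3$ and $q\geq3$,
\[
2g-Q-2r=(q-2)Q-3q^2+q\geq q^3-3q^2+q>0.
\]
This proves (\ref{La}). Similarly,
\[
(q+2)(2g-1)-r(Q-1)=(q-2)Q-q^3+q-2>0,
\]
so that $s\leq q+1$. Therefore
\[
m(r-1)Q=(q-1)Q(Q+1)\geq2q^3(Q+1)\geq2r(s-1)(Q+1),
\]
which is (\ref{Lb}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ABQ}]
Let $q\geq3$. As $n$ is odd, $Q$ is not a power of $q^2$. By Lemma \ref{check} and Corollary \ref{subfield}, $H$ does not cover $X_{q,n}$.

The case $q=2$ is due to \cite{ABQ}, and a covering can be written down as follows. The curve $H$ is isomorphic to the Fermat curve $\xi^{Q+1}+\eta^{Q+1}=1$, and $Q+1=3m$. The functions $v=\xi^m$ and $w=\xi\eta^3$ satisfy
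\[
v^4-v=\xi^m(\xi^{Q+1}+1)=\xi^m\eta^{3m}=w^m.\qedhere
\]
\end{proof}

\begin{rmk}\label{sharp}
\begin{enumerate}
\item The curve $X_{2,n}$ has $r=4$ and $g=Q/2-1$, so $g\geq r\sqrt{Q}$ for $n\geq7$. It is covered by $H$, although $Q$ is not a power of $4$. Hence Theorem \ref{intromain} becomes false if $Q/2+r$ is replaced by $Q/2-1$.
\item Theorem \ref{ABQ} concerns the Hermitian curve attached to the field $\F_{q^{2n}}$, as does the problem in \cite{DM}. We make no assertion on coverings of $X_{q,n}$ by Hermitian curves of higher degree.
\end{enumerate}
\end{rmk}

\begin{appendices}

\section{Functions of small degree on smooth plane curves}\label{app}

The following proposition underlies the known gaps in the set of degrees of rational functions on a smooth plane curve; see \cite{GR}. Its proof uses the base-point-free pencil trick and the Riemann--Roch theorem.

\begin{pr}\label{plane}
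Let $\Gamma\subset\PP^2$ be a smooth curve of degree $D$, and let $r$ be an integer with $1\leq r\leq D/2$. Let $h$ be a non-constant rational function on $\Gamma$ of degree $N<r(D-r)$. Then $h$ is the restriction of $U/V$ for coprime forms $U,V$ of the same degree $e<r$.
\end{pr}

Put $\cL=h^\ast\cO_{\PP^1}(1)$. It has sections $s_0,s_1$ without common zeros such that $h=s_1/s_0$. Recall that, for $i<D$, the space $H^0(\Gamma,\cO_\Gamma(i))$ is the space of forms of degree $i$, and that the canonical sheaf of $\Gamma$ is $\cO_\Gamma(D-3)$.

\begin{lm}\label{section}
Put $i=\lfloor D/2\rfloor-1$. If $N<\lfloor D^2/4\rfloor$, then $H^0(\Gamma,\cL^{-1}(i))\neq0$.
\end{lm}

\begin{proof}
Suppose that this space is zero. The exact sequence
\[
0\to\cL^{-1}(i)\to\cO_\Gamma(i)^{\oplus2}\xrightarrow{(s_0,s_1)}\cL(i)\to0
\]
shows that $\dim H^0(\Gamma,\cL(i))\geq(i+1)(i+2)$. Since $D-3-i\leq i$, we also have $H^0(\Gamma,\cL^{-1}(D-3-i))=0$. Hence $H^1(\Gamma,\cL(i))=0$ by Serre duality. The Riemann--Roch theorem now gives
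\[
N\geq(i+1)(i+2)-iD+\frac{D(D-3)}{2}.
\]
The right-hand side is $a^2$ if $D=2a$, and $a(a+1)$ if $D=2a+1$. In both cases it equals $\lfloor D^2/4\rfloor$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plane}]
We have $N<r(D-r)\leq\lfloor D^2/4\rfloor$. By Lemma \ref{section}, $\cL^{-1}(i)$ has a non-zero section $\sigma$. Then $\sigma s_1$ and $\sigma s_0$ are forms of degree $i$ whose ratio on $\Gamma$ is $h$. Dividing by their greatest common divisor, we obtain coprime forms $U,V$ of degree $e\leq i<D/2$ with $h=U/V$ on $\Gamma$.

For $P\in\Gamma$, the number $\min(\ord_PU,\ord_PV)$ is the length of $\cO_{\Gamma,P}/(U,V)$, which is at most the length of $\cO_{\PP^2,P}/(U,V)$. By B\'ezout's theorem,
\[
N=eD-\sum_{P\in\Gamma}\min(\ord_PU,\ord_PV)\geq e(D-e).
\]
Thus $e(D-e)<r(D-r)$. Since $e$ and $r$ are at most $D/2$, we conclude that $e<r$.
\end{proof}

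\end{appendices}

\end{document}
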